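# Lee–Yang zeros for general hierarchical lattices: absolute continuity and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher, Lyubich and Roeder described the limiting distribution of Lee–Yang zeros for the diamond hierarchical lattice, using an explicit formula for its renormalization map. We describe this distribution for the lattice generated by an arbitrary symmetric bridgeless graph with non-adjacent terminals. It has a smooth positive density below the critical temperature and obeys a power law at it. At every temperature, its absolutely continuous part is exactly the part that renormalizes to zero temperature. If a certain matching polynomial of the generator is not a square, there is no singular part at any temperature. This covers all Migdal–Kadanoff lattices, and the lattices generated by blocks of $\mathbb Z^d$ of any size in any dimension. Some condition is needed: for a generator with eight edges, a singular continuous part of Hausdorff dimension zero appears as soon as the temperature exceeds the critical one.

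## 1. Introduction

### 1.1. Lee–Yang distributions

As a function of the field-like variable $z$, the partition function of an Ising ferromagnet vanishes only on the unit circle $\mathbb T$ [LY]. The limiting distribution of these zeros determines the free energy. For $\mathbb Z^d$ it is expected to have a density at every finite temperature. A density is known to exist at low temperature [BBCKK], but above the critical temperature the question is open.

Descriptions valid at all temperatures are rare. The chain is solved in [LY]. For the Cayley tree the distribution is singular [CHJR]. For the diamond hierarchical lattice (DHL), Bleher, Lyubich and Roeder [BLR1] proved that it is absolutely continuous, with a density that is smooth on an open dense set. Their sequel [BLR2] proves that the limit exists for several other hierarchical lattices. To our knowledge, the regularity of the distribution has not been determined for any other hierarchical lattice with a phase transition.

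Absolute continuity in [BLR1] comes from a special feature of the diamond: its renormalization map collapses two vertical segments to a point. We show here which parts of the picture hold for every generator, prove absolute continuity under a combinatorial condition met by the standard families, and show that it can fail. We do not settle the question for $\mathbb Z^d$ itself.

### 1.2. Hierarchical models

A *generator* is a finite connected graph $\Gamma$ with two marked vertices $a,b$, its *terminals*. Multiple edges are allowed and loops are not. Let $\Gamma_0$ be a single edge, and obtain $\Gamma_{n+1}$ by substituting a copy of $\Gamma_n$ for each edge of $\Gamma$ [BO].

An automorphism of $\Gamma$ that exchanges the terminals is a *mirror*. We call $\Gamma$ *admissible* if it has a mirror, has no bridge, and its terminals are not adjacent. Let $N$ be its number of edges.

We use the convention of [BLR1], in which the field acts on bonds. An edge with spins $++$, $+-$ or $--$ has weight $z^{-1}$, $t$ or $z$ respectively, where $z=e^{-h/T}$ and $t=e^{-2J/T}$. The partition function $Z_n(z,t)$ of $\Gamma_n$ has $2N^n$ zeros $z=e^{i\theta}$.

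Let $D$ be the largest degree of a non-terminal vertex. For a component $C$ of $\Gamma\setminus\{a,b\}$, let $M_C$ be the subgraph induced by the vertices of $C$ that have degree $D$ in $\Gamma$. Its matching polynomial is
$$\mathsf m_C(y)=\sum_k(-1)^k m_k\,y^{|M_C|-2k},$$
where $m_k$ counts sets of $k$ disjoint edges of $M_C$. We call $\Gamma$ *resonant* if some component $C$ is preserved by a mirror and $\mathsf m_C$ is not the square of a polynomial.

The polynomial $\mathsf m_C$ is not a square if $|M_C|$ is odd. Nor is it a square if $M_C$ is non-empty and connected, since its largest root is then simple [Go, Ch. 6]. So the following generators are resonant:

- the Migdal–Kadanoff generators, made of $m\ge2$ parallel paths of a common length $\ell\ge2$ (the DHL is $m=\ell=2$);
- the blocks $\{0,\dots,L\}\times\{1,\dots,L\}^{d-1}\subset\mathbb Z^d$, for $d,L\ge2$, with the two end faces collapsed to $a$ and $b$ (the Wheatstone bridge is $d=L=2$);
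- every admissible generator whose non-terminal vertices of degree $D$ induce a connected subgraph.

**Main Theorem (physical version).** *Let $\Gamma$ be admissible. For each $t\in[0,1)$, the zeros of $Z_n$ equidistribute with respect to a measure $\mu_t$ that has no atoms and has support $\mathbb T$. There are $t_c\in(0,1)$ and open sets $O_t\subset\mathbb T$ with the following properties.*

1. *On $O_t$ the measure $\mu_t$ has a positive $C^\infty$ density $\rho_t$. Its restriction to $\mathbb T\setminus O_t$ is singular, possibly zero.*
2. *If $t<t_c$, then $O_t=\mathbb T$.*
3. *The set $\mathbb T\setminus O_{t_c}$ is finite, and near $\theta=0$*
$$\rho_{t_c}(\theta)\asymp|\theta|^{\sigma},\qquad \sigma=\frac{\log N}{\log\lambda}-1>0,$$
*where $\lambda=\lambda(t_c)$ is given by (3.2).*
4. *If $t>t_c$, then $\mathbb T\setminus O_t$ has positive Lebesgue measure, which tends to $2\pi$ as $t\to1$.*
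5. *If $\Gamma$ is resonant, then $\mu_t(O_t)=1$ for every $t\in[0,1)$. Thus $\mu_t$ is absolutely continuous and $O_t$ is dense.*

Assertion 5 is false without some hypothesis. Let $\Gamma^*$ be the hexagon with consecutive vertices $a,x,y,b,x',y'$, in which the edges $ax$ and $bx'$ are doubled. The half-turn is a mirror, so $\Gamma^*$ is admissible.

**Singularity Theorem.** *For $\Gamma^*$, the measure $\mu_t$ is absolutely continuous if and only if $t\le t_c$. For every $t>t_c$ it gives positive mass to a set of Hausdorff dimension zero, and this mass tends to $1$ as $t\to1$.*

### 1.3. Renormalization dynamics on the cylinder

Summing over the non-terminal spins of $\Gamma$ replaces the edge parameters $(e^{i\phi},t)$ by new ones. This defines a real analytic map $\mathcal R$ of the unrolled cylinder $\mathcal C=\mathbb R\times(-1,1)$. Negative $t$ must be allowed, since the renormalized value can change sign. Put
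$$\iota(\phi,t)=(\phi+\pi,-t),\qquad(\phi_n,t_n)=\mathcal R^n(\theta,t).$$

Let $\mathcal W$ be the *basin of the bottom*, the set of points for which $t_n\to0$. The sets $O_t$ are its horizontal slices. A *horizontal curve* is a curve of the form $\iota^k\mathcal R^n(\mathbb R\times\{t\})$.

**Main Theorem (dynamical version).** *Let $\Gamma$ be admissible. There is a continuous function $\Phi:\mathcal C\to\mathbb R$, smooth on $\mathcal W$, which satisfies $\Phi\circ\mathcal R=N\Phi$ and maps every horizontal curve homeomorphically onto $\mathbb R$. The Lee–Yang distribution is $\mu_t=d\Phi(\cdot,t)/2\pi$.*

*If $\Gamma$ is resonant, there is $c>0$ with the following property. For every horizontal curve $\gamma$ and every interval $J$ with $|J|\le1$, the set $J\cap\Phi(\gamma\cap\mathcal W)$ contains an interval of length $c|J|$.*

### 1.4. Structure of the paper

In §2 we prove that imaginary fields can only strengthen the effective coupling between two spins. This inequality takes the place of an explicit formula for $\mathcal R$. In §§3–4 we set up $\mathcal R$ and $\Phi$. The use of Blaschke products for horizontal expansion, and the Böttcher coordinate $\Phi$, are taken from [BLR1].

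The main step is to find a point of $\mathcal W$ on each turn of each horizontal curve, with uniform bounds. Every turn crosses a zero-field line. If it does so below the critical point, or slightly above it, the curve enters $\mathcal W$ nearby (§5). Otherwise its images rise toward infinite temperature. There the effective weight is given to leading order by a matching polynomial, and a sign change of that polynomial produces a point that is mapped exactly to zero temperature (§6).

In §7 we deduce the physical statements, and in §8 we treat $\Gamma^*$.

### 1.5. Notation

We write $d_v$ for the degree of $v$, $I$ for the set of non-terminal vertices of $\Gamma$, $\delta=d_a=d_b\ge2$, and $\ell=\operatorname{dist}(a,b)\ge2$. An edge is *mixed* if its two spins differ. A dot denotes $d/d\theta$. Densities are taken with respect to $d\theta/2\pi$. Constants may depend on $\Gamma$, and $f\asymp g$ means that $f/g$ lies between two positive constants.

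## 2. Description of the model

### 2.1. Ferromagnets on graphs

Let $G$ be a finite graph with edge parameters $t_e\in[0,1)$ and complex vertex activities $\zeta_v$. A spin configuration $\sigma$ has weight
$$\prod_{e\text{ mixed}}t_e\prod_{\sigma_v=-}\zeta_v .$$
Up to the factor $z^{-\#\text{edges}}$, the weights of §1.2 have this form with $\zeta_v=z^{d_v}$.

**Lee–Yang Theorem** [LY]. *The sum of these weights is non-zero if $|\zeta_v|<1$ for all $v$.*

Mark two distinct vertices $a,b$. Let $Z^{+\pm}$ be the sum over configurations with $\sigma_a=+$ and $\sigma_b=\pm$, omitting the activities of $a$ and $b$. Let $r(G)$ be the value of $Z^{+-}/Z^{++}$ at $\zeta\equiv1$.

Let $\mathbb P$ be the random-cluster measure with $q=2$ and $p_e=1-t_e$, and let $A$ be the event that $a$ is connected to $b$. At zero field $\langle\sigma_a\sigma_b\rangle=\mathbb P(A)$ [Gr], so
$$r(G)=\frac{1-\mathbb P(A)}{1+\mathbb P(A)}.\tag{2.1}$$
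Thus $r(G)\le1$, with strict inequality when $a$ and $b$ lie in the same component.

### 2.2. Comparison with zero field

**Lemma 2.1.** *Let $F(\zeta)=c+k\zeta/(1+p\zeta)$ with $|p|\le p_0<1$, and put $M_s=\max_{|\zeta|\le s}|F|$. Then for $0\le s\le1$,*
$$M_s\le(1-\kappa)|c|+\kappa M_1,\qquad \kappa=\frac{s(1+p_0)}{1+p_0s}.$$

*Proof.* We may assume $s>0$. Let $q=|p|$. The image of the circle $|\zeta|=s$ is a circle with center and radius
$$c_s=c-\frac{k\bar p s^2}{1-q^2s^2},\qquad \varrho_s=\frac{|k|s}{1-q^2s^2}.$$
With $u=s^2(1-q^2)/(1-q^2s^2)\in[0,1]$, we have $c_s=(1-u)c+uc_1$ and $\varrho_s=u\varrho_1/s$. Also
$$|c|\le|c_1|+q\varrho_1=M_1-(1-q)\varrho_1.$$
Therefore
$$M_s=|c_s|+\varrho_s\le(1-u)|c|+uM_1+u\varrho_1\Big(\frac1s-1\Big)\le|c|+(M_1-|c|)\frac{s(1+q)}{1+qs}.$$
The last fraction is non-decreasing in $q$. ∎

**Proposition 2.2.** *Suppose that every component of $G$ contains a marked vertex and that $|\zeta_v|\le1$ for all $v$. Then*
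$$Z^{++}\ne0\qquad\text{and}\qquad|Z^{+-}/Z^{++}|\le r(G).$$

For real fields, Ding, Song and Sun [DSS] proved a comparison in the opposite direction: such fields can only weaken the influence of one spin on another.

*Proof.* We prove both claims by induction on the number of edges. Loops created by merging vertices are discarded.

For the first claim, merge $a$ and $b$ into one vertex $o$. If no other vertex remains, then $Z^{++}=1$. Otherwise choose an edge $e=ov$. Then
$$Z^{++}=\tilde Z^{++}+t_e\zeta_v\tilde Z^{+-},$$
where the tildes refer to the merged graph without $e$, marked at $o$ and $v$. By induction $\tilde Z^{++}\neq 0$ and $|\tilde Z^{+-}|\le|\tilde Z^{++}|$. Hence $Z^{++}\ne0$.

For the second claim, suppose first that $a$ is isolated. Flipping all other spins shows that $|Z^{+-}|=|Z^{++}|$ when all $|\zeta_v|=1$. The maximum principle gives the bound $1=r(G)$.

Otherwise choose an edge $e=av$. If $v=b$, deleting $e$ removes a factor $t_e$ from both sides. If the component of $v$ in $G-e$ contains no marked vertex, it contributes the same factor to $Z^{++}$ and $Z^{+-}$ and can be removed. In both cases induction applies.

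In the remaining case, let $F(\zeta)$ be the ratio $Z^{+-}/Z^{++}$ for $G-e$, as a function of the activity $\zeta$ of $v$. It is a fractional linear function with denominator $1+p\zeta$. Here $p$ is the corresponding ratio for the graph $G'$ obtained from $G-e$ by merging $a$ and $b$ into $o$, marked at $o$ and $v$. By induction,
$$|F(0)|\le r(G/e),\qquad\max_{|\zeta|\le1}|F|\le r(G-e),\qquad|p|\le p_0:=r(G')<1.$$
The ratio for $G$ is $F(t_e\zeta_v)$. By Lemma 2.1 with $s=t_e$, its modulus is at most
$$(1-\kappa)\,r(G/e)+\kappa\, r(G-e).$$

When all other activities equal $1$, the function $F$ has denominator $1+p_0\zeta$ and takes the values $r(G/e)$ and $r(G-e)$ at $0$ and $1$. The last display is then exactly $F(t_e)=r(G)$. ∎

### 2.3. The critical temperature

From now on $\Gamma$ is admissible, and $r(t)$ denotes $r(\Gamma)$ with all $t_e=t$.

**Lemma 2.3.** *The function $r$ is increasing. It satisfies $r(t)=O(t^2)$ at $0$ and $1-r(t)\asymp(1-t)^\ell$ at $1$. It has a unique fixed point $t_c\in(0,1)$. Its iterates tend to $0$ on $[0,t_c)$ and to $1$ on $(t_c,1)$.*

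*Proof.* Monotonicity and the two estimates follow from (2.1), because every edge cut of $\Gamma$ has at least two edges and $\operatorname{dist}(a,b)=\ell$.

For uniqueness we use the argument of Moore and Shannon [MS]. Put $w=1/t-1$, so that $\mathbb P(\omega)$ is proportional to $w^{|\omega|}2^{\#\text{clusters}}$. Put $w_1=1/r(t)-1=2\mathbb P(A)/(1-\mathbb P(A))$. The function $|\omega|-\mathbf 1_A$ is increasing, so the FKG inequality gives
$$\frac{d\log w_1}{d\log w}=\frac{\operatorname{Cov}(|\omega|,\mathbf 1_A)}{\operatorname{Var}\mathbf 1_A}\ge1.$$
Thus the rational function $w_1/w$ is non-decreasing on $(0,\infty)$. It runs from $0$ to $\infty$, so it takes the value $1$ exactly once. ∎

## 3. Structure of the RG transformation

Let $U_n,V_n,W_n$ be the partition functions of $\Gamma_n$ with terminal spins $++$, $+-$ and $--$. The mirror shows that $-+$ also gives $V_n$. Hence
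$$Z_n=U_n+2V_n+W_n,\qquad(U_{n+1},V_{n+1},W_{n+1})=\hat R(U_n,V_n,W_n),$$
where $\hat R$ is a homogeneous polynomial map of degree $N$. Spin reversal gives $W_n(z)=U_n(1/z)$ and $V_n(z)=V_n(1/z)$. So for $|z|=1$ and real $t$, we have $W_n=\overline{U_n}$ and $V_n$ is real.

Write $U_1=z^{-N}P(z,t)$. Then $P$ is a polynomial with $P(0,t)=1$, and $P(-z,-t)=P(z,t)$ by homogeneity. By Proposition 2.2, $P$ has no zeros with $|z|\le1$ and $-1<t<1$. Let $\arg P$ be the branch that vanishes at $z=0$. It is bounded by $\pi N$, since $P$ has degree at most $2N$ in $z$. Define
$$\mathcal R(\phi,t)=(\phi_1,t_1)=\Big(N\phi-\arg P(e^{i\phi},t),\ \frac{V_1(e^{i\phi},t)}{|P(e^{i\phi},t)|}\Big).\tag{3.1}$$
This map has the following properties.

**(P1) Symmetries.** We have $\mathcal R\circ\iota=\iota^N\circ\mathcal R$. The function $\phi_1$ is odd in $\phi$, and $t_1$ is even. For $t\ge0$, $\mathcal R(0,t)=(0,r(t))$. These follow directly from (3.1).

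**(P2) Comparison.** We have $|t_1|\le r(|t|)$. For $0<t<1$, equality holds for only finitely many $\phi$ modulo $2\pi$.

The inequality is Proposition 2.2 together with (P1). If equality held for infinitely many $\phi$, then $V_1^2=r(t)^2U_1W_1$ identically in $z$. The terms of lowest order in $z$ of $U_1,V_1,W_1$ are $z^{-N}$, $(tz)^\delta z^{-N}$ and $(tz)^{2\delta}z^{-N}$. This would force $r(t)=1$.

In particular, $\mathcal R$ maps $\mathcal C$ into itself. By homogeneity, at $z=e^{i\theta}$,
$$(U_n,V_n,W_n)=|U_n|\,(e^{-i\phi_n},\,t_n,\,e^{i\phi_n}).$$
By Lemma 2.3, $\mathcal W=\bigcup_n\mathcal R^{-n}\{|t|<t_c\}$, so $\mathcal W$ is open.

**(P3) Decoupling.** We have
$$1-t_1^2\le C\,\frac{(1-t^2)^\ell}{|P(e^{i\phi},t)|^2}.$$

Indeed, the left side equals $(U_1W_1-V_1^2)/|P|^2$. With $\epsilon=(1-t)/(1+t)$, the weight of an edge $uv$ is
$$\tfrac{1+t}{2}\,z^{-(\sigma_u+\sigma_v)/2}\,(1+\epsilon\,\sigma_u\sigma_v).\tag{$*$}$$
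Regard $U_1W_1-V_1^2$ as the determinant of the $2\times2$ matrix of conditional partition functions. Expand it in powers of $\epsilon$, as a sum over pairs of edge sets $(F,F')$. If $F\cup F'$ does not connect $a$ to $b$, then exchanging $F$ and $F'$ on the component of $b$ reverses the sign of the contribution. So only pairs with $|F|+|F'|\ge\ell$ survive, and the determinant is divisible by $(1-t)^\ell$. It is invariant under $(z,t)\mapsto(-z,-t)$, so it is also divisible by $(1+t)^\ell$.

**(P4) The top.** The map $\mathcal R$ extends smoothly to $t=1$ over $|\phi|\le3\pi/4D$, and there $1-t_1=O((1-t)^\ell)$.

On this interval, $P(e^{i\phi},1)=\prod_{v\in I}(1+e^{id_v\phi})\ne0$ and $V_1(e^{i\phi},1)=\prod_{v\in I}2\cos(d_v\phi/2)>0$. The estimate now follows from (P3).

**(P5) Multipliers at zero field.** Let $n_{+-}$ and $n_{--}$ count the edges of each type. Let $\langle\cdot\rangle^{+\pm}$ denote zero-field averages on $\Gamma$ with the given terminal spins. By (P1) and (3.1), for $t\ge0$ the matrix $D\mathcal R(0,t)$ is diagonal, with entries
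$$\lambda(t)=N-\langle n_{+-}\rangle^{++}-2\langle n_{--}\rangle^{++}\qquad\text{and}\qquad r'(t).\tag{3.2}$$
We claim that
$$\Lambda:=\max_{[t_c,1]}\lambda(t)<N\qquad\text{and}\qquad\lambda:=\lambda(t_c)>r'(t_c).$$

The first inequality is clear. For the second, $r(t_c)=t_c$ gives $r'(t_c)=\langle n_{+-}\rangle^{+-}-\langle n_{+-}\rangle^{++}$. The mirror combined with spin reversal gives $\langle n_{+-}\rangle^{+-}=N-2\langle n_{--}\rangle^{+-}$. Hence
$$\lambda-r'(t_c)=2\langle n_{--}\rangle^{+-}-2\langle n_{--}\rangle^{++}.$$
Each edge contributes a non-negative amount by the FKG inequality for spins, and the edges at $b$ contribute a positive amount.

## 4. Horizontal curves and the transverse measure

### 4.1. Expansion, slope and distortion

**Lemma 4.1.** *For all $t\in(-1,1)$ and $n\ge0$,*
$$\dot\phi_n\ge2^n,\qquad\Big|\frac d{d\theta}\arccos t_n\Big|\le\dot\phi_n .$$

*Proof.* By (P1) we may take $t\ge0$. The real polynomial $z^{N^n}U_n$ has no zeros in the closed unit disc, by Proposition 2.2. So $B_n=W_n/U_n$ is a finite Blaschke product, and it equals $e^{2i\phi_n}$ on $\mathbb T$. If $a_j$ are its zeros, then
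$$2\dot\phi_n(\theta)=\sum_j\frac{1-|a_j|^2}{|e^{i\theta}-a_j|^2}.\tag{4.1}$$
The terminals of $\Gamma_n$ have degree $\delta^n$, so at least $2\delta^n$ of the $a_j$ are zero. This proves the first inequality.

By the Lee–Yang Theorem, $U_n+2V_n\zeta+W_n\zeta^2\ne0$ for $0<|z|<1$ and $|\zeta|\le1$. On $\mathbb T$ the two roots in $\zeta$ are $-e^{-i\psi_\pm}$, where $\psi_\pm=\phi_n\pm\arccos t_n$. They are distinct, so they are holomorphic in $z$ near each point of $\mathbb T$. They have modulus $1$ on $\mathbb T$ and modulus greater than $1$ just inside. The Cauchy–Riemann equations give $\dot\psi_\pm\ge0$. ∎

Thus every horizontal curve is a graph over the whole $\phi$-axis, on which $\arccos t$, and hence $t$, is 1-Lipschitz. Both $\iota$ and $\mathcal R$ map horizontal curves bijectively onto horizontal curves. Also $\phi_1\ge2\phi$ whenever $\phi\ge0$.

**Lemma 4.2.** *Let $J$ be an interval of length at most $1$, and let $2J$ be the concentric interval of twice the length. Suppose that either*

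- *(a) $\phi_n$ increases by at most $2$ on $2J$, or*
- *(b) $\dot\phi_n\le K/|J|$ on $2J$.*

*Then $\max_J\dot\phi_n\le C\min_J\dot\phi_n$. The constant $C$ is absolute in case (a) and depends only on $K$ in case (b).*

*Proof.* Suppose a zero $a_j$ lies within $c|J|$ of the arc $e^{iJ}$. If $c$ is small, its term in (4.1) has integral greater than $4$ over $2J$, and exceeds $2K/|J|$ somewhere on $2J$. So under either hypothesis there is no such zero. Each term of (4.1) then varies by a bounded factor on $J$. ∎

### 4.2. The Böttcher coordinate

Let $g(\phi,t)=-\arg P(e^{i\phi},t)$, and define
$$\Phi=\lim_{n\to\infty}N^{-n}\phi_n=\phi+\sum_{n\ge0}N^{-n-1}\,g\circ\mathcal R^n.\tag{4.2}$$
Since $g$ is bounded, $\Phi$ is continuous and $\Phi-\phi$ is bounded. The function $\Phi$ is odd in $\phi$, and
$$\Phi\circ\mathcal R=N\Phi,\qquad\Phi\circ\iota=\Phi+\pi.$$

**Lemma 4.3.**

1. *$\Phi$ is an increasing homeomorphism of each horizontal curve onto $\mathbb R$. For $k\in\mathbb Z$, we have $\Phi=k\pi$ if and only if $\phi=k\pi$.*
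2. *For $\phi>0$, we have $\underline\Phi(\phi):=\inf_t\Phi(\phi,t)>0$.*
3. *$\Phi(\phi,t)\to0$ as $\phi\to0$, uniformly in $t\in[0,1)$.*

*Proof.* The function $\Phi(\cdot,t)$ is non-decreasing by (4.2). It is strictly increasing because the increment of $\phi_n$ over any interval tends to infinity, while $N^n\Phi-\phi_n$ stays bounded. The functional equations carry this to all horizontal curves. Together with $\Phi(0,t)=0$, they also give the rest of (1).

If $2^j\phi\ge\pi$, then $\phi_j\ge\pi$, so $\Phi\ge\pi N^{-j}$. This gives (2).

By (P4), $\mathcal R$ is continuous near the invariant segment $\{0\}\times[0,1]$. So for each $j$ we have $|\phi_j|\le\pi$, and hence $|\Phi|\le\pi N^{-j}$, once $|\phi|$ is small. This gives (3). ∎

**Corollary 4.4.** *Each of the $2N^n$ arcs $\{k\pi<N^n\Phi(\theta,t)<(k+1)\pi\}$ contains exactly one zero of $Z_n$. Hence the zeros equidistribute with respect to $\mu_t=d\Phi(\cdot,t)/2\pi$, which has no atoms and has full support.*

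*Proof.* On the circle, $Z_n=2|U_n|(\cos\phi_n+t_n)$. Where $N^n\Phi=k\pi$ we have $\phi_n=k\pi$, so $Z_n$ has sign $(-1)^k$. Thus each arc contains a zero, and this accounts for all $2N^n$ zeros. ∎

## 5. Low temperature dynamics

### 5.1. Regularity on the basin of the bottom

**Proposition 5.1.** *The function $\Phi$ is $C^\infty$ on $\mathcal W$. There is $t_*\in(0,t_c/2)$ such that*
$$\tfrac12\le d\Phi/d\phi\le\tfrac32$$
*along every horizontal curve within the strip $\{|t|\le2t_*\}$.*

*Proof.* Every edge cut of $\Gamma$ has at least two edges, so $P=1+O(t^2)$ and $V_1=O(t^2)$. Hence $g$ and $\mathcal R$ extend holomorphically to a complex domain $\{|\operatorname{Im}\phi|<1,\ |t|<t_0\}$, on which $|g|,|t_1|\le C|t|^2$ and $\|D\mathcal R\|\le L$. We may assume $Ct_0\le1/2$.

Let $x$ be a real point with $|t|\le t_0/2$. On the complex ball of radius $cL^{-n}$ about $x$, the first $n$ iterates stay in this domain and $C|t_n|\le2^{-2^n}$. By Cauchy's estimates, the derivatives of order $k$ of $g\circ\mathcal R^n$ at $x$ are $O_k(L^{nk}2^{-2^n})$. So (4.2) converges in $C^\infty$ near $\{t=0\}$. Smoothness on all of $\mathcal W$ follows from $\Phi=N^{-n}\Phi\circ\mathcal R^n$.

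The function $\Phi-\phi$ is periodic in $\phi$ and is $O(t^2)$. So its gradient has norm at most $1/4$ on some strip $\{|t|\le2t_*\}$. Horizontal curves have slope at most $1$, which gives the stated bounds. ∎

In particular, $\mu_t$ has a smooth positive density on $O_t$, and
$$\rho_t(\theta)\asymp N^{-n}\dot\phi_n(\theta)\qquad\text{whenever }|t_n|\le t_*.\tag{5.1}$$

For a horizontal curve $\gamma$, put $\mathcal A(\gamma)=\Phi(\gamma\cap\mathcal W)$. Then
$$\mathcal A(\iota\gamma)=\mathcal A(\gamma)+\pi,\qquad \mathcal A(\mathcal R\gamma)=N\mathcal A(\gamma).\tag{5.2}$$

**Lemma 5.2.** *If $x\in\gamma$ and $\mathcal R^kx\in\{|t|\le t_*\}$, then $\mathcal A(\gamma)$ contains the interval with center $\Phi(x)$ and radius $t_*N^{-k}/2$.*

*Proof.* The curve $\mathcal R^k\gamma$ stays in $\{|t|\le2t_*\}\subset\mathcal W$ for a $\phi$-distance $t_*$ on each side of $\mathcal R^kx$. On each side $\Phi$ changes by at least $t_*/2$. Now apply (5.2). ∎

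### 5.2. Passing the critical point

**Lemma 5.3.** *For all sufficiently small $\phi_c>0$, the segment $\{\phi_c\}\times[-\phi_c,\,t_c+2\phi_c]$ lies in $\mathcal W$.*

*Proof.* By (P5) we can choose $\nu,\nu'$ with $r'(t_c)<\nu<\nu'<\lambda$. By (P2) there is $\varepsilon>0$ such that $(0,\varepsilon]\times\{t_c\}\subset\mathcal W$ and such that, on the box $[0,\varepsilon]\times[t_c,t_c+2\varepsilon]$,
$$\nu'\phi\le\phi_1\le2\lambda\phi,\qquad0<t_1\le r(t)\le t_c+\nu(t-t_c).$$

Suppose a point of the segment is not in $\mathcal W$. Then $|t_n|\ge t_c$ for all $n$. Up to and including the first time $n$ at which $\phi_n\ge\varepsilon/2\lambda$, its orbit therefore stays in the box and satisfies
$$0\le t_n-t_c\le2(\nu/\nu')^n\phi_n .$$
As $\phi_c\to0$, this time tends to infinity. So the orbit comes arbitrarily close to the compact set $[\varepsilon/2\lambda,\varepsilon]\times\{t_c\}\subset\mathcal W$. Since $\mathcal W$ is open, this is a contradiction. ∎

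**Proposition 5.4.** *There are $c>0$ and $s_0\in(t_c,1)$ such that every horizontal curve $\gamma$ satisfies at least one of the following:*

- *(i) $\mathcal A(\gamma)\cap[-\pi,3\pi]$ contains an interval of length $c$;*
- *(ii) $\gamma$ or $\iota^{-1}\gamma$ crosses the line $\phi=0$ at a height $t\ge s_0$.*

*Proof.* Fix $\phi_c$ as in Lemma 5.3 and put $s_0=t_c+\phi_c$. Let $s$ and $s'$ be the heights of $\gamma$ over $0$ and $\pi$. If $s<0<s'$, then $\gamma$ meets $[0,\pi]\times\{0\}$, and Lemma 5.2 gives (i).

Otherwise $\gamma$ or $\iota^{-1}\gamma$ crosses $\phi=0$ at a non-negative height. If this height is below $s_0$, that curve meets the segment of Lemma 5.3, because it is 1-Lipschitz. The segment is a compact subset of $\mathcal W$, so a fixed iterate maps it into $\{|t|\le t_*\}$. Lemma 5.2 again gives (i). ∎

## 6. High temperature dynamics

### 6.1. Rising to the top

**Lemma 6.1.** *Let $s_0>t_c$ and $\tau>0$. There is $j$ with the following property. If a horizontal curve $\gamma$ crosses $\phi=0$ at a height at least $s_0$, then the part of $\mathcal R^j\gamma$ over $[0,3\pi/2D]$ lies in $\{t\ge1-\tau\}$.*

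*Proof.* By (P4) we may assume $\tau$ is so small that $\mathcal R$ maps $[0,3\pi/4D]\times[1-\tau,1)$ into $\{t\ge1-\tau\}$. By Lemma 2.3, after a number of steps depending only on $s_0$ and $\tau$, the crossing height is at least $1-\tau/2$. The image curve then lies in $\{t\ge1-\tau\}$ over $[0,\tau/2]$.

Suppose a horizontal curve lies in this strip over $[0,\alpha]$, with $\alpha\le3\pi/4D$. Then its image lies in the strip over $[0,2\alpha]$, since $\phi_1\ge2\phi$. A fixed number of further steps completes the proof. ∎

### 6.2. The first resonance

The link between Ising zeros at high temperature and matchings goes back to Heilmann and Lieb [HL]. We use it here with opposite spins at the two terminals.

**Lemma 6.2.** *Let $\Gamma$ be resonant. There is $\tau>0$ such that every continuous graph over $[0,3\pi/2D]$ lying in $\{1-\tau\le t<1\}$ contains a point where $t_1=0$.*

*Proof.* Since the terminals are not adjacent, $V_1=\prod_CV_C$. Here $C$ runs over the components of $\Gamma\setminus\{a,b\}$, and $V_C$ is the partition function of the edges meeting $C$, with $\sigma_a=+$ and $\sigma_b=-$.

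Take $C$ as in the definition of resonance, and write $M=M_C$. A mirror preserves $C$, so $V_C$ is real on $\mathcal C$. For the same reason $a$ and $b$ have equally many edges to $C$, so their phases in $(*)$ cancel. Expanding $(*)$ gives, up to a positive factor that tends to a positive limit as $t\to1$,
$$V_C=\sum_F\epsilon^{|F|}(-1)^{\deg_Fb}\prod_{\substack{v\in C\\ \deg_Fv\text{ even}}}\cos\frac{d_v\phi}2\prod_{\substack{v\in C\\ \deg_Fv\text{ odd}}}\Big(-i\sin\frac{d_v\phi}2\Big).$$
The sum is over all sets $F$ of edges meeting $C$.

Define $y$ by $D\phi/2=\pi/2-\sqrt\epsilon\,y$, and let $\epsilon\to0$ with $y$ fixed. For $v\in M$, the cosine is $\sqrt\epsilon\,y+O(\epsilon^{3/2})$ and the sine tends to $1$. For the other vertices of $C$, the cosine has a positive limit.

Suppose $o(F)$ vertices of $M$ have odd degree in $F$. Then the term of $F$ is
$$O\big(\epsilon^{|F|+(|M|-o(F))/2}\big).$$
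We have $o(F)\le2|F|$, with equality exactly when $F$ is a matching of $M$. Hence
$$\epsilon^{-|M|/2}\,V_C\longrightarrow c\,\mathsf m_C(y),\qquad c>0.$$

All roots of $\mathsf m_C$ are real [HL]. Since it is monic and not a square, it has a root of odd multiplicity. So there are $y_1,y_2$ such that, for all small $\epsilon$, we have $V_C>0$ at $y=y_1$ and $V_C<0$ at $y=y_2$.

Along the given graph, $\epsilon\le\tau$, and $y$ varies continuously from at least $\pi/(2\sqrt\tau)$ to at most $-\pi/(4\sqrt\tau)$. For small $\tau$ it takes both values $y_1$ and $y_2$. Therefore $V_C$ vanishes somewhere on the graph. ∎

*Proof of the Main Theorem (dynamical version).* Only the last assertion remains. Let $\Gamma$ be resonant. Suppose alternative (ii) of Proposition 5.4 holds for $\gamma$. By Lemmas 6.1 and 6.2, $\gamma$ contains a point with $\Phi\in[0,2\pi]$ that is mapped into $\{t=0\}$ by $\mathcal R^{j+1}$, where $j$ does not depend on $\gamma$. By Lemma 5.2, alternative (i) therefore holds for every horizontal curve, after decreasing $c$.

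Given $J$, take the least $n$ with $N^n|J|\ge5\pi$. Then $N^nJ\supset k\pi+[-\pi,3\pi]$ for some integer $k$. Apply (i) to $\iota^{-k}\mathcal R^n\gamma$ and use (5.2). We obtain an interval in $J\cap\mathcal A(\gamma)$ of length $cN^{-n}\ge c|J|/(5\pi N)$. ∎

### 6.3. Measure of the complement of the basin

**Proposition 6.3.** *For $t>t_c$, the set $\mathbb T\setminus O_t$ has positive Lebesgue measure. This measure tends to $2\pi$ as $t\to1$.*

*Proof.* Put $h_n(\theta)=-\log(1-t_n^2)\ge0$. By (P2), Lemma 2.3 and (P3), there is $C$ such that
$$\ell h_n-C+2\log|U_{n+1}/U_n^N|\ \le\ h_{n+1}\ \le\ \ell h_n+C.$$
The function $U_{n+1}/U_n^N$ is holomorphic and has no zeros in the closed disc. It is at least $1$ on $[0,1]$, since $U_n^N$ is one of the positive terms of $U_{n+1}$.

Let $\omega$ be harmonic measure on $\mathbb T$ as seen from a point $z_0\in[0,1)$. Then $\int h_{n+1}\,d\omega\ge\ell\int h_n\,d\omega-C$. So for $n\ge m$,
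$$\ell^{-n}\int h_n\,d\omega\ge\ell^{-m}\Big(\int h_m\,d\omega-C\Big),\qquad\ell^{-n}h_n\le h_0+C.$$
On $O_t$ we have $h_n\to0$. Dominated convergence gives
$$(h_0+C)\,\omega(\mathbb T\setminus O_t)\ge\ell^{-m}\Big(\int h_m\,d\omega-C\Big).$$

With $m=0$ and $z_0=0$ this proves the second claim, since $h_0\to\infty$ as $t\to1$. For the first claim, use Lemma 2.3 to choose $m$ with $h_m(0)>C$, and then take $z_0$ close to $1$. ∎

## 7. Lee–Yang distributions and the critical exponent

We now prove the Main Theorem (physical version). Existence and the basic properties of $\mu_t$ are Corollary 4.4. The first half of assertion 1 follows from Proposition 5.1. Assertion 2 and the finiteness in assertion 3 follow from (P2). Assertion 4 is Proposition 6.3.

For assertion 5, let $\gamma=\mathbb R\times\{t\}$. By the dynamical version, the complement of $\mathcal A(\gamma)$ has no Lebesgue density point, so it is a null set. Since $\mu_t$ is the pullback of Lebesgue measure by $\Phi$, this says that $\mu_t(O_t)=1$. Two statements remain.

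### 7.1. The measure is singular off the basin

Suppose it is not. By Lebesgue's differentiation theorem there is then a point $\theta_0$ at which $\Phi(\cdot,t)$ has a derivative $\rho_0\in(0,\infty)$, while the restriction of $\mu_t$ to $O_t$ has derivative $0$.

Apply Proposition 5.4 to $\iota^{-k}\mathcal R^n(\mathbb R\times\{t\})$, where $k=\lfloor N^n\Phi(\theta_0,t)/\pi\rfloor$. Alternative (i) would give $O_t$ a mass of order $N^{-n}$ within distance $O(N^{-n})$ of $\theta_0$. This is impossible for large $n$.

So there is $\theta_1=\theta_0+O(N^{-n})$ such that, up to a power of $\iota$, we have $\mathcal R^n(\theta_1,t)=(0,s)$ with $s\ge s_0$. The orbit of this point stays on the zero-field line above $s_0$. By (P5),
$$\dot\phi_{n+j}(\theta_1)\le\Lambda^j\,\dot\phi_n(\theta_1).\tag{7.1}$$

Fix $j$, let $m$ be $n$ or $n+j$, and let $n\to\infty$. Differentiability at $\theta_0$ gives
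$$N^m\big[\Phi(\theta_1+uN^{-m},t)-\Phi(\theta_1,t)\big]\longrightarrow\rho_0u,$$
locally uniformly in $u$. The left side is the increment of $\Phi$ along the $m$-th image curve, measured from its crossing with the zero-field line.

Fix $u>0$ with $2\rho_0u<\underline\Phi(1)$. For large $n$, the function $\phi_m$ then changes by at most $1$ on each side of $\theta_1$ within distance $2uN^{-m}$. So Lemma 4.2(a) applies to the interval $|\theta-\theta_1|\le uN^{-m}$. By Lemma 4.3(3), the increment of $\phi_m$ over this interval is at least a positive constant that depends only on $\rho_0u$.

Therefore $\dot\phi_m(\theta_1)\asymp N^m$ for both values of $m$, with constants independent of $j$. Since $\Lambda<N$, this contradicts (7.1) when $j$ is large.

### 7.2. The critical exponent

Let $t=t_c$. Then $|t_i|\le t_c$ for all $i$ by (P2), and $|t_i-t_c|\le|\phi_i|$ by Lemma 4.1. Using (P5) and $|\dot t_i|\le\dot\phi_i$, we get
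$$\dot\phi_{i+1}=\lambda\big(1+O(|\phi_i|)\big)\dot\phi_i,\qquad|\phi_{i+1}|\ge2|\phi_i|.$$
So for a small fixed $\varepsilon$ we have $\dot\phi_n\asymp\lambda^n$ on the interval where $|\phi_n|\le\varepsilon$. This interval contains $[-2\eta_n,2\eta_n]$, where $\eta_n=c\lambda^{-n}$ and $c>0$ is fixed.

Let $\theta\in[\eta_{n+1},\eta_n]$. Then $(\phi_n,t_n)$ lies in a fixed rectangle $[c',\varepsilon]\times[t_c-\varepsilon,t_c]$ with $c'>0$. By (P2), this rectangle is a compact subset of $\mathcal W$ if $\varepsilon$ is small. Hence $|t_{n+k}|\le t_*$ for a fixed $k$.

Since $D\mathcal R$ is bounded on $\{|t|\le t_c\}$, we have $\dot\phi_{n+k}\le C\lambda^n$ on $[-2\eta_n,2\eta_n]$. Lemma 4.2(b) gives $\dot\phi_{n+k}(\theta)\asymp\dot\phi_{n+k}(0)=\lambda^{n+k}$. By (5.1),
$$\rho_{t_c}(\theta)\asymp(\lambda/N)^n\asymp\theta^{\,\log N/\log\lambda-1}.$$
The exponent is positive since $2\le\lambda<N$. Negative $\theta$ follows by symmetry. ∎

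For the DHL, (3.2) gives $\lambda=4/(1+t_c^2)=3.67\ldots$, and we recover the value $\sigma=0.064\ldots$ of [BLR1].

## 8. A lattice with a singular distribution

We now prove the Singularity Theorem. For $\Gamma^*$ we have $N=8$ and $\delta=\ell=D=3$. Absolute continuity for $t\le t_c$ follows from the Main Theorem.

### 8.1. The renormalization map

The two branches of $\Gamma^*$ are mirror images of each other. A direct computation gives $P=Q^2$, where
$$Q(z,t)=1+t^2z^2+t^3z^3+t^3z^5.$$
On $\mathbb T$ the two factors $V_C$ are complex conjugates, so $t_1=|V_C|^2/|Q|^2\ge0$. The matrix of conditional partition functions of one branch is a product of three transfer matrices, with determinants $1-t^4$, $1-t^2$ and $1-t^2$. Hence
$$1-t_1=\frac{(1-t^4)(1-t^2)^2}{|Q(e^{i\phi},t)|^2}.$$

The roots of $Q(z,1)=(1+z^2)(1+z^3)$ are simple, so the roots of $Q(\cdot,t)$ lie within $O(1-t)$ of them. We can also write $Q=1+t(\zeta_1+\zeta_2)+\zeta_1\zeta_2$, with $\zeta_1=tz^2$ and $\zeta_2=t^2z^3$. So by the Lee–Yang Theorem all roots have modulus at least $t^{-1/2}$. It follows that $|Q|\ge c(1-t)$ on $\mathbb T$.

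Put $L_n=-\log(1-t_n)$ along an orbit with $t\ge0$. Let $c_0=\underline\Phi(\pi/4)$ and $J_0=[0,c_0]$. Angles below are taken modulo $2\pi$. If $\Phi\in J_0$, then $\phi\in[0,\pi/4]$, where (P4) applies. So there is $C>0$ such that
$$L_{n+1}\ge L_n-C\ \text{ always},\qquad L_{n+1}\ge3L_n-C\ \text{ if }8^n\Phi\in J_0.\tag{8.1}$$

### 8.2. A narrow resonance

Let $J_1=\tfrac18[2\pi-c_0,\,2\pi+c_0]$.

**Lemma 8.1.** *Let $\tau$ be small, and let $x=(\phi,1-\tau)$ be a point of a horizontal curve $\gamma$ with $\Phi(x)\in J_1$. Then $|\phi-\pi/3|\le\sqrt\tau$. Moreover, the image under $\Phi$ of the arc of $\gamma$ over $[\pi/3-\sqrt\tau,\,\pi/3+\sqrt\tau]$ contains $J_1$.*

*Proof.* Suppose $1-t\le8\tau$, and consider the angles $\pi/3\pm\sqrt\tau$. The roots of $Q$ have moved by $O(\tau)$, so at these angles
$$\arg Q=\operatorname{Arg}(1+z^2)+\operatorname{Arg}(1+z^3)+O(\sqrt\tau).$$
Since $\phi_1=8\phi-2\arg Q$, we get $\phi_1=\pi+o(1)$ at the left angle and $\phi_1=3\pi+o(1)$ at the right one. By the definition of $c_0$ and the relation $\Phi\circ\mathcal R=8\Phi$,
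$$\Phi(\pi/3-\sqrt\tau,\,t)<\min J_1,\qquad\Phi(\pi/3+\sqrt\tau,\,t)>\max J_1.$$

Taking $t=1-\tau$ proves the first claim. On the stated arc of $\gamma$, Lemma 4.1 gives $\arccos t\le4\sqrt\tau$, and so $1-t\le8\tau$. The two inequalities therefore apply at its endpoints, which proves the second claim. ∎

### 8.3. Escape to the top

Let $S_t$ be the set of $\theta$ for which $L_n/n\to\infty$ and $8^n\Phi(\theta,t)\in J_1$ for infinitely many $n$.

**The set $S_t$ has Hausdorff dimension zero.** Let $\theta\in S_t$, and let $n$ be a large time with $8^n\Phi\in J_1$. Pull back the arc of Lemma 8.1, using $\dot\phi_n\ge1$. We obtain an arc containing $\theta$, of length at most $2e^{-L_n/2}$ and of $\mu_t$-mass at least $c\,8^{-n}$.

So for every $\alpha>0$, each point of $S_t$ is the center of arbitrarily short arcs $J$ with $|J|^\alpha\le\mu_t(J)$. The Vitali covering lemma gives $\dim_HS_t\le\alpha$.

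**The mass of $S_t$.** For $\xi\in[0,2\pi]$, let $v_n(\xi)$ be the number of $i<n$ with $8^i\xi\in J_0$. Put $p=c_0/2\pi$. Let $G_m$ be the set of $\xi$ whose orbit visits $J_1$ infinitely often and satisfies $v_n\ge pn/2-m$ for all $n$. By the ergodic theorem for $\xi\mapsto8\xi$, we have $|G_m|\to2\pi$ as $m\to\infty$.

Put $K=4C/p$, and consider a point with $\Phi\in G_m$ and $L_0\ge K(m+1)$. By (8.1) and induction,
$$L_n\ge L_0-Cn+Kv_n\ge K+Cn.$$
Using this bound at each visit to $J_0$, (8.1) gives
$$L_n\ge-Cn+2C\sum_{i<n,\ 8^i\Phi\in J_0}i\ \ge\ -Cn+Cv_n(v_n-1).$$
Hence $L_n/n\to\infty$.

It follows that $\mu_t(S_t)\ge|G_m|/2\pi$ as soon as $1-t\le e^{-K(m+1)}$. So $\mu_t(S_t)\to1$ as $t\to1$.

Finally, let $t>t_c$ be arbitrary. Choose $m$ with $|G_m\cap J_0|>0$. Apply Lemma 6.1 to $\gamma=\mathbb R\times\{t\}$, with $s_0=t$ and $\tau=e^{-K(m+1)}$. Every point of $\mathcal R^j\gamma$ with $\Phi\in G_m\cap J_0$ then satisfies the assumptions above. Therefore
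$$\mu_t(S_t)\ge8^{-j}\,|G_m\cap J_0|/2\pi>0.\qquad∎$$

## Appendix. Open problems

**Problem 1 (Classification).** We have shown that resonance is sufficient for absolute continuity at all temperatures, but not that it is necessary. Find a necessary and sufficient condition on $\Gamma$.

**Problem 2 (Dependence on temperature).** If $\mu_t$ has a singular part for one $t>t_c$, does it have one for every $t>t_c$?

**Problem 3 (Large blocks).** Our constants depend on the generator. For the blocks of $\mathbb Z^d$ in §1.2 and a fixed $t$, are the densities $\rho_t$ uniformly integrable as $L\to\infty$? A positive answer would give absolute continuity for $\mathbb Z^d$.

## References from dynamics

[BLR1] P. Bleher, M. Lyubich, R. Roeder, *Lee–Yang zeros for the DHL and 2D rational dynamics, I. Foliation of the physical cylinder*, J. Math. Pures Appl. 107 (2017); arXiv:1009.4691.

[BLR2] P. Bleher, M. Lyubich, R. Roeder, *Lee–Yang–Fisher zeros for the DHL and 2D rational dynamics, II. Global pluripotential interpretation*, J. Geom. Anal. 30 (2020); arXiv:1107.5764.

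[CHJR] I. Chio, C. He, A. L. Ji, R. Roeder, *Limiting measure of Lee–Yang zeros for the Cayley tree*, Comm. Math. Phys. 370 (2019); arXiv:1806.00403.

## References from mathematical physics and combinatorics

[BBCKK] M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks, R. Kotecký, *Partition function zeros at first-order phase transitions: a general analysis*, Comm. Math. Phys. 251 (2004), 79–131.

[BO] A. N. Berker, S. Ostlund, *Renormalisation-group calculations of finite systems: order parameter and specific heat for epitaxial ordering*, J. Phys. C 12 (1979), 4961–4975.

[DSS] J. Ding, J. Song, R. Sun, *A new correlation inequality for Ising models with external fields*, Probab. Theory Related Fields 186 (2023), 477–492.

[Go] C. D. Godsil, *Algebraic Combinatorics*, Chapman & Hall, 1993.

[Gr] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[HL] O. J. Heilmann, E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.

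[LY] T. D. Lee, C. N. Yang, *Statistical theory of equations of state and phase transitions, II*, Phys. Rev. 87 (1952), 410–419.

[MS] E. F. Moore, C. E. Shannon, *Reliable circuits using less reliable relays*, J. Franklin Inst. 262 (1956), 191–208.
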